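\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\def\zz{{\bf Z}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Two Formulas Make Knot Signatures Independent}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cha and Livingston proved that the signatures $\sigma_\omega$, with $\omega$ in the open upper half of the unit circle, are linearly independent functions of a Seifert matrix. We give a short proof. For integers $m$ and $k$ we write down a $4\times 4$ Seifert matrix with $\sigma_\omega = 1+\sgn(k-(m+u)^2)$, where $u=|1-\omega|^{-2}$. The theorem then reduces to the fact that an interval of length greater than one contains an integer.

A second formula gives their theorem for metabolic Seifert matrices, and with it a slice knot whose signature is supported at a prescribed conjugate pair of Alexander roots. Both formulas have analogs for the Seifert matrices of higher dimensional knots.
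\end{abstract}

\maketitle

\section{Introduction}

A {\it Seifert matrix} is an integer matrix $V$ for which $V-V^T$ is unimodular. Its {\it signature} at a unit complex number $\omega$ is
$$\sigma_\omega(V)=\sign\big((1-\omega)V+(1-\bar\omega)V^T\big).$$
When $V$ comes from a knot $K\subset S^3$, this number is the Levine--Tristram invariant $\sigma_\omega(K)$ of \cite{le1, tr}. Write $S$ for the open upper half of the unit circle, and regard each $\sigma_\omega$ as a real valued function of $V$. Our main purpose is to give a simpler proof of the following theorem of Cha and Livingston \cite{cl}.

\begin{theorem}\label{thmind}
The functions $\sigma_\omega$, $\omega\in S$, are linearly independent. They remain so when restricted to $4\times 4$ Seifert matrices.
\end{theorem}

Levine and Tristram had treated certain discrete subsets of $S$. The proof in \cite{cl} perturbs a real quartic polynomial, follows its roots by continuity, and applies Seifert's realization theorem for Alexander polynomials \cite{se} to obtain a matrix. The signature of that matrix is then deduced from general facts: the signature function vanishes near $1$, is constant between roots, and jumps at a simple root. We know of no other proof; Livingston's later classification of signature functions \cite{li} takes this construction as an input.

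We keep the plan of \cite{cl}, which is to separate points of $S$ by signature functions with a single jump, but need none of the tools just listed. The matrix is written down and its signature is read off by completing the square. Alexander polynomials play no part.

A $2g\times 2g$ Seifert matrix is {\it metabolic} if its bilinear form is zero on a rank $g$ summand of $\zz^{2g}$. The signature of such a matrix can be nonzero only at a root of its {\it Alexander polynomial}, $\det(V-tV^T)$, and Levine \cite{le3} showed that it can indeed be nonzero there. Let $D$ be the set of points of $S$ at which some Alexander polynomial vanishes. The second theorem of \cite{cl} and its corollary also have short proofs.

\begin{theorem}\label{thmmet}
For each $\nu\in D$ there is a metabolic Seifert matrix with signature $2$ at $\nu$ and $\bar\nu$ and signature $0$ at every other point of the circle. In particular, the functions $\sigma_\nu$, $\nu\in D$, are linearly independent on metabolic Seifert matrices.
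\end{theorem}

\begin{corollary}\label{corslice}
For each $\nu\in D$, some slice knot has nonzero signature at $\nu$ and $\bar\nu$ and nowhere else.
\end{corollary}

Here our debt to \cite{cl} is greater. The use of a companion matrix, of two free integers to select a root, and of a sum of two matrices all come from that paper, which builds on \cite{le3}. The simplification is to arrange that the companion matrix has $1/(1-\omega)$ as an eigenvalue. One evaluation on an eigenvector then replaces the recursive choice of coefficients and the successive matrix reductions of \cite{cl}. The variable $1/(1-\omega)$ is itself classical; see \cite{tro, st}.

\section{The Independence Theorem}\label{secind}

For a unit complex number $\omega\ne1$, set
$$z=\frac1{1-\omega},\qquad u=u(\omega)=z\bar z=\frac1{2-2\,\mathrm{Re}\,\omega}.$$
Then $z+\bar z=1$, and $u$ is positive and one-to-one on $S$. Multiplying the matrix that defines $\sigma_\omega$ by $u$ shows that
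$$\sigma_\omega(V)=\sign(\bar zV+zV^T).$$
Throughout, $\sgn$ is the sign of a real number, with $\sgn 0=0$.

\begin{proof}[Proof of Theorem \ref{thmind}]
For integers $m$ and $k$, let
$$V_{m,k}=\begin{pmatrix}A&I\\0&C\end{pmatrix},\qquad
A=\begin{pmatrix}1&-m\\-m&k\end{pmatrix},\qquad
C=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
This is a Seifert matrix, since $V_{m,k}-V_{m,k}^T=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$. Using $C=C^{-1}$ to clear the off-diagonal blocks gives a hermitian congruence
$$\bar zV_{m,k}+zV_{m,k}^T=\begin{pmatrix}A&\bar zI\\zI&C\end{pmatrix}
\sim\begin{pmatrix}A-uC&0\\0&C\end{pmatrix}.$$
The block $C$ has signature $0$. The block $A-uC$ has first entry $1$ and determinant $k-(m+u)^2$. Therefore
\begin{equation}\label{eqone}
\sigma_\omega(V_{m,k})=1+\sgn\big(k-(m+u)^2\big).
\end{equation}

Suppose that $\sum_{j=1}^N c_j\sigma_{\omega_j}=0$, with the $\omega_j\in S$ distinct and every $c_j\neq0$. Order the points so that the numbers $u_j=u(\omega_j)$ increase; if $N=1$, put $u_2=u_1+1$. For a large positive integer $m$ we have $(m+u_2)^2-(m+u_1)^2>1$, so there is an integer $k$ with
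$$(m+u_1)^2<k<(m+u_2)^2.$$
By \eqref{eqone}, the signature of $V_{m,k}$ is $2$ at $\omega_1$ and $0$ at every other $\omega_j$. Thus $c_1=0$, a contradiction.
\end{proof}

\noindent{\bf Comment.} Smaller matrices will not do. A $2\times2$ Seifert matrix has $\det(\bar zV+zV^T)=\det V-u$, so its signature is constant on the arc $1<u<2$.

\section{Averaged Signatures}\label{secavg}

Let $\sigma^*_\omega$ be the average of the two one-sided limits of the signature function at $\omega$. Unlike $\sigma_\omega$, it is always a homomorphism on the algebraic concordance group, and hence on the concordance group of knots; see \cite{le1, cl}. The inequalities defining $k$ above are strict, so by \eqref{eqone} the signature function of $V_{m,k}$ is constant near each $\omega_j$. The same proof therefore shows that the homomorphisms $\sigma^*_\omega$, $\omega\in S$, are linearly independent.

\section{The Metabolic Case}\label{secmet}

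We will use a standard fact of linear algebra: if $M$ is a complex square matrix and $B$ is hermitian, then
\begin{equation}\label{eqker}
\sign\begin{pmatrix}0&M\\M^*&B\end{pmatrix}=\sign\big(B|_{\ker M}\big),
\end{equation}
where $B|_{\ker M}$ is the restriction of the hermitian form $B$. To see this, change bases in the two summands separately so that $M=\left(\begin{smallmatrix}I&0\\0&0\end{smallmatrix}\right)$. The identity blocks in $M$ and $M^*$ can then be used to clear all of $B$ except its lower right block, which is $B|_{\ker M}$. What remains is the direct sum of that block, a zero matrix, and $\left(\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\right)$.

\begin{proof}[Proof of Theorem \ref{thmmet}]
Since $\nu\in D$, there is a $\Delta\in\zz[t]$ with $\Delta(\nu)=0$ and $\Delta(1)=1$. Its degree $n$ is at least $2$, as $\nu$ is not real. The integer polynomial
$$f(s)=s^n\Delta(1-1/s)$$
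has degree $n$ and leading coefficient $\Delta(1)=1$, and $f(z)=z^n\Delta(\omega)$. Let $P$ be its companion matrix, with ones just above the diagonal and the negatives of the lower coefficients of $f$ in the last row. Then $\ker(P-zI)$ is zero if $\Delta(\omega)\ne0$, and is spanned by $v=(1,z,\dots,z^{n-1})^T$ if $\Delta(\omega)=0$.

For a rational number $r=a/b$, with $a,b\in\zz$ and $b>0$, let
$$W_r=\begin{pmatrix}0&P\\P^T-I&B\end{pmatrix},\qquad B=\mathrm{diag}(a,-b,0,\dots,0).$$
Again $W_r-W_r^T=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$, so $W_r$ is a metabolic Seifert matrix. We have
$$\bar zW_r+zW_r^T=\begin{pmatrix}0&P-zI\\(P-zI)^*&B\end{pmatrix}$$
and $v^*Bv=a-bu$. Hence, by \eqref{eqker},
\begin{equation}\label{eqtwo}
\sigma_\omega(W_r)=\begin{cases}\sgn(r-u)&\text{if }\Delta(\omega)=0,\\ 0&\text{otherwise.}\end{cases}
\end{equation}

Choose rationals $q<u(\nu)<r$ so close together that $\nu$ and $\bar\nu$ are the only unit roots of $\Delta$ with $u\in[q,r]$. By \eqref{eqtwo}, the metabolic matrix $W_r\oplus-W_q$ has signature $2$ at these two points and $0$ elsewhere. (All signatures vanish at $\omega=1$.)
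\end{proof}

\section{Higher Dimensions}

Seifert matrices of knots in $S^{4\ell+3}$ satisfy the classical condition, so only knots in $S^{4\ell+1}$ call for a new computation. We prove the statements for matrices; as in \cite{cl}, the passage to knots is by Levine's theory \cite{le1}.

It is now $V+V^T$ that is unimodular, the Alexander polynomial is $\det(tV+V^T)$, and $\sigma_\omega(V)$ is the signature of $(\omega-\bar\omega)\big((1-\omega)V-(1-\bar\omega)V^T\big)$. For $\omega\in S$ this gives
$$\sigma_\omega(V)=\sign\big(i(\bar zV-zV^T)\big).$$
Write $z=\frac12+iy$. On $S$ the function $y$ is positive, and it is one-to-one because $u=y^2+\frac14$.

\vskip.1in
\noindent{\bf The analog of Theorem~\ref{thmind}.} With $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, take
$$V=\begin{pmatrix}J&I+mJ\\mJ&kJ\end{pmatrix},\qquad\text{so that}\qquad V+V^T=\begin{pmatrix}0&I\\I&0\end{pmatrix}.$$
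The hermitian matrix $iJ$ has eigenvalues $\epsilon=\pm1$. Diagonalizing it splits $i(\bar zV-zV^T)$ into the two blocks
$$\begin{pmatrix}\epsilon&y+\epsilon m+\frac i2\\ y+\epsilon m-\frac i2&\epsilon k\end{pmatrix},$$
of signature $\epsilon+\epsilon\sgn\big(k-\frac14-(m+\epsilon y)^2\big)$. Thus
$$\sigma_\omega(V)=\sgn\big(k-\tfrac14-(m+y)^2\big)-\sgn\big(k-\tfrac14-(m-y)^2\big).$$
Given points $\omega_j\in S$ with $y_1<\dots<y_N$, put $y_0=0$. Choose an integer $m\ge y_N$ so large that some integer $k$ satisfies
$$(m+y_{N-1})^2<k-\tfrac14<(m+y_N)^2.$$
Then $(m-y_j)^2<m^2<k-\frac14$ for $1\le j\le N$. So the signature of $V$ is $-2$ at $\omega_N$ and $0$ at the other $\omega_j$. Independence of the $\sigma_\omega$, and of their averages, follows as before.

\vskip.1in
\noindent{\bf The analog of Theorem~\ref{thmmet}.} Alexander polynomials still take the value $\pm1$ at $1$, so $P$ and $B$ can be defined as in Section~\ref{secmet}. Take
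$$W_r=\begin{pmatrix}0&P\\I-P^T&B\end{pmatrix}.$$
Then $W_r+W_r^T=\left(\begin{smallmatrix}0&I\\I&2B\end{smallmatrix}\right)$ is unimodular, and
$$i(\bar zW_r-zW_r^T)=\begin{pmatrix}0&M\\M^*&2yB\end{pmatrix},\qquad M=i(P-zI).$$
Since $y>0$, formula \eqref{eqtwo} holds on $S$. The matrix $W_r\oplus-W_q$ again has signature $2$ at $\nu$ and $0$ on the rest of $S$.

\section{Consequences for Knots}

To return to knots in $S^3$, recall the usual band construction. The unknot bounds a disk with $2n$ untwisted bands, with Seifert matrix $\left(\begin{smallmatrix}0&I\\0&0\end{smallmatrix}\right)$. Putting a full twist in a band changes the corresponding diagonal entry by $\pm1$. Clasping one band with another changes a symmetric pair of entries by $\pm1$. In both cases either sign can be chosen, so any symmetric integer matrix can be added to the Seifert matrix.

In particular, each $V_{m,k}$ belongs to a knot of genus at most two. The $\sigma_\omega$, $\omega\in S$, are therefore independent as functions on these knots, and the $\sigma_\omega^*$ are independent as homomorphisms on the knot concordance group.

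\begin{proof}[Proof of Corollary \ref{corslice}]
For the matrix $W_r$ of Section~\ref{secmet}, the symmetric matrix to be added has zero upper left $n\times n$ block. So the construction can be done by moving only the last $n$ bands. The curves running over the first $n$ bands then remain an unlink, with surface framing zero. Surgery on the surface along these curves, inside the $4$--ball, produces a disk, so $W_r$ is a Seifert matrix of a slice knot $K_r$. The connected sum of $K_r$ with the mirror image of $K_q$ is slice, and it has the signatures of $W_r\oplus-W_q$.
\end{proof}

Applications to Casson--Gordon invariants and double null-concordance are described in \cite{cl}. Orson and Powell \cite{op} have since combined the corollary with a signature bound to obtain slice knots of arbitrarily large doubly slice genus.

\end{document}
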